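\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{hA}{Theorem \ref{thm:affine}}
\newtheorem*{hB}{Theorem \ref{thm:general}}
\newtheorem*{hC}{Theorem \ref{thm:explicit}}
\newtheorem*{hD}{Corollary \ref{cor:rational}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Ac}{\mathfrak A}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
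\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Rationality in category $\OO$ characterizes admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69 (primary), 17B67, 17B10 (secondary)}
\keywords{affine vertex algebras, admissible levels, category $\OO$, twisting functors, rationality}

\begin{abstract}
By Arakawa's proof of the Adamovi\'c--Milas conjecture, the category $\OO$ of a simple affine vertex operator algebra is semisimple at every admissible level. We prove the converse, for all simple Lie algebras. The converse extends to any vertex operator algebra with an affine subalgebra of positive rational shifted level, provided that the coset conformal weights are bounded below. As applications, we restrict the levels of such subalgebras in rational vertex operator algebras, without assuming $C_2$-cofiniteness, and we show that strong identity elements fail to exist at most non-admissible levels.
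\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra, with Coxeter number $h$, dual Coxeter number $h^\vee$ and lacing number $r$. For $k\neq -h^\vee$, let $L_k(\g)$ be the simple affine vertex operator algebra (VOA) of level $k$. Following Kac and Wakimoto \cite{KW88,KW89}, the level is \emph{admissible} if
\[
k+h^\vee=\frac pq,\qquad p,q\in\ZZ_{>0},\quad (p,q)=1,\qquad
p\ge\begin{cases}h^\vee&\text{if }(q,r)=1,\\ h&\text{otherwise.}\end{cases}
\]
Adamovi\'c and Milas conjectured that at these levels $L_k(\g)$ is \emph{rational in category $\OO$}, so that all of its modules in $\OO$ are completely reducible \cite{AM95}. This was shown for $\sll_2$ in \cite{AM95,DLM97}, and in general by Arakawa \cite{Ara16}.

One may ask whether any other level has this property. Several neighboring properties do hold elsewhere. There are non-admissible levels with only finitely many simple modules in $\OO$ \cite{Per13,AMo18}; see \cite{ADS} for the classification of the quasi-lisse levels. There are also many non-admissible levels at which all ordinary modules are completely reducible \cite{AKMPP}. Our first result is that complete reducibility in $\OO$ singles out the admissible levels.

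\begin{hA}
For $k\neq-h^\vee$, the following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The level $k$ is admissible.
\item Every $L_k(\g)$-module in category $\OO$ is completely reducible.
\item Every highest weight $L_k(\g)$-module is simple.
\end{enumerate}
\end{hA}

The implication from (a) to (b) is Arakawa's theorem, and our contribution is the converse. Non-admissible levels have usually been studied through explicit singular vectors or through $W$-algebras, one family at a time. Our argument needs no information about the maximal ideal of the universal affine VOA, and for this reason it applies to VOAs that are not generated by their currents. To state the general result, we write $L_0^\g$ for the Sugawara operator of an affine subalgebra, and $\OO(V)$ for the category of $V$-modules that lie in $\OO$ over the affine Lie algebra (Definition~\ref{def:O}).

\begin{hB}
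Let $V$ be a VOA of CFT type, and let $\g\subset V_1$ be a simple Lie subalgebra of level $k$, with $k+h^\vee\in\QQ_{>0}$. Suppose that the eigenvalues of $L_0-L_0^\g$ on $V$ are bounded below. If $\OO(V)$ is semisimple, then every composition factor of $V$ over the affine Lie algebra has admissible highest weight. In particular, $k$ is admissible.
\end{hB}

The hypothesis on $L_0-L_0^\g$ holds for all conformal embeddings, whether or not the decomposition is finite. For these, no assumption on a non-critical level is needed (Corollary~\ref{cor:conformal}).

For $L_k(\g)$, we locate the failure of complete reducibility in the block of the vacuum. Let $\theta$ be the highest root and $\theta_s$ the highest short root. For $k+h^\vee=p/q>0$ in lowest terms, set
\begin{equation}\label{eq:data}
(\vartheta,\,n,\,m)=\begin{cases}(\theta,\ q,\ p-h^\vee+1)&\text{if }(q,r)=1,\\ (\theta_s,\ q/r,\ p-h+1)&\text{otherwise.}\end{cases}
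\end{equation}
Thus $k$ is admissible exactly when $m>0$.

\begin{hC}
Suppose that $k+h^\vee\in\QQ_{>0}$ and $m\le0$. Then $L_k(\g)$ has a highest weight module $H$, generated by a vector $v$ of $\g$-weight $m\vartheta$ and conformal weight $mn$, with the following property.
\begin{enumerate}
\item If $m<0$, then $H$ contains $L_k(\g)$ as a proper submodule.
\item If $m=0$, then $f_jv$ is a nonzero singular vector for every simple root $\alpha_j$ of $\g$ with $(\alpha_j,\vartheta)\neq0$.
\end{enumerate}
\end{hC}

The proofs use localization at a root vector, in the form of the twisting functors of Arkhipov \cite{Ark97,AS03} and the completions of Enright \cite{En79}; see also \cite{Mat00}. It is known that such operations can be applied to modules over simple affine VOAs \cite{FK21,GS22}, and reflections of highest weights already play a role in \cite{Ara16}. Complete reducibility for vertex algebras in $\OO$ was studied through extension groups by Gorelik and Kac \cite{GK11}. The new step here is a comparison of signs. If $\OO(V)$ is semisimple, then twisting splits the numerator of the character of $V$ into two parts. One is anti-invariant under the affine reflection in the integral Weyl group, and the other is \emph{invariant}. We then show that no nonzero module has a numerator of the second kind, because one of its composition multiplicities would be negative.

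Theorem~\ref{thm:general} also says something about VOAs that are rational in the usual sense. Dong and Mason proved that the affine subalgebras of a strongly rational VOA are integrable, using $C_2$-cofiniteness \cite{DM06}. Rationality is now known to imply $C_2$-cofiniteness for VOAs of CFT type that are finitely strongly generated \cite{DGRZ}, unitary \cite{DRXZ}, or generated in weight one \cite{SY}. The general implication is open, and we do not prove it. Without it, we obtain the following.

\begin{hD}
Let $V$ be a rational VOA of CFT type, and let $\g\subset V_1$ be a simple Lie subalgebra of real level $k>-h^\vee$. Suppose that the eigenvalues of $L_0-L_0^\g$ on $V$ are bounded below. Then either $k\in\NN$, or $\g\cong\mathfrak{sp}_{2l}$ for some $l\ge1$ and $k\in-\frac12+\NN$.
\end{hD}

A second application concerns the mode transition algebras of Damiolini, Gibney and Krashen \cite{DGK1,DGK2}. In Corollary~\ref{cor:strong} we give, at a non-admissible level, an explicit degree in which there is no strong identity element. This corollary leaves undecided the level $k=-1$ and, in non-simply-laced types, the levels with $r\mid q$ and $p=h-1$. The three theorems above have no such exceptions.

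\subsection*{Plan of the paper}
In Section~\ref{sec:background} we define $\OO(V)$ and recall the facts about characters that we use. Twisting functors for $V$-modules are constructed in Section~\ref{sec:twisting}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:explicit} and~\ref{thm:affine} in Section~\ref{sec:affine}. The two applications are given in Section~\ref{sec:consequences}, and Section~\ref{sec:examples} contains examples.

\section{Category $\OO$ for a VOA with currents}\label{sec:background}

Here we fix notation and introduce the class of modules on which the twisting functors will act. Throughout, $\NN=\ZZ_{\ge0}$, and $V=\bigoplus_{d\in\NN}V_d$ is a VOA of CFT type, so that $V_0=\CC\mathbf 1$ and $\dim V_d<\infty$. We fix a simple Lie subalgebra $\g\subset V_1$ of level $k$, with the form normalized by $(\theta,\theta)=2$, and we assume that $\kappa:=k+h^\vee$ is nonzero.

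\subsection{Definitions}
Let $\gt=\g[t^{\pm1}]\oplus\CC K\oplus\CC D$ be the affine Kac--Moody algebra. It acts on every weak $V$-module, with $K=k$ and $D=-L_0$. We write $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_l$ for its simple roots, $e_i,h_i,f_i$ for its Chevalley generators, $s_i$ for its simple reflections, and $\widehat Q$ for its root lattice. The Cartan subalgebra, weight lattice and Weyl group of $\g$ are $\h$, $P$ and $W$. We put $\rho=\bar\rho+h^\vee\Lambda_0$ and $w\cdot\nu=w(\nu+\rho)-\rho$. The Verma module of highest weight $\nu$ is $M(\nu)$, and its simple quotient is $L(\nu)$.

\begin{defn}\label{def:O}
The category $\OO(V)$ consists of the weak $V$-modules that are weight modules over $\gt$, with finite-dimensional weight spaces, and whose weights lie in finitely many cones $\nu-\sum_i\NN\alpha_i$. It is \emph{semisimple} if each of its objects is a direct sum of simple $V$-modules.
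\end{defn}

The character of $M\in\OO(V)$ has a unique expansion
\[
\ch M=\sum_\nu c_M(\nu)\ch M(\nu),\qquad c_M(\nu)\in\ZZ .
\]
We call $c_M$ the \emph{numerator} of $M$. Invariance and anti-invariance of numerators always refer to the dot action.

The operator $L_0-L_0^\g$ commutes with $\gt$. On a highest weight subquotient of highest weight $\nu$, it acts by
\begin{equation}\label{eq:casimir}
\frac{|\bar\rho|^2-|\nu+\rho|^2}{2\kappa}.
\end{equation}
Its eigenvalues on $M$ are exactly the numbers \eqref{eq:casimir} with $c_M(\nu)\ne0$. Indeed, the numerator of a nonzero generalized eigenspace is nonzero, and it is supported on the weights for which \eqref{eq:casimir} is the corresponding eigenvalue.

\subsection{Bounded modules}
In this subsection and in Section~\ref{sec:twisting}, $\kappa$ is real and positive. An \emph{$i$-string} of a weight module is the sum of its weight spaces over a coset of $\ZZ\alpha_i$.

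\begin{defn}
A module $M\in\OO(V)$ is \emph{bounded} if its weights are real and the eigenvalues of $L_0-L_0^\g$ on $M$ are bounded below. The second condition is equivalent to the existence of a constant $C$ with $|\nu+\rho|^2\le C$ whenever $c_M(\nu)\ne0$.
\end{defn}

Subquotients of bounded modules are bounded, and so are highest weight modules with real highest weight.

\begin{lem}\label{lem:finite}
Let $\nu_0$ be a real weight of level $k$, let $C\in\RR$, and put $\Sigma=\{\nu\in\nu_0+\widehat Q:|\nu+\rho|^2\le C\}$. Then $\Sigma$ lies in a single cone $\nu_1-\sum_i\NN\alpha_i$. Moreover, a given coset of $\ZZ\alpha_i$ contains weights of $M(\nu)$ for only finitely many $\nu\in\Sigma$.
\end{lem}

\begin{proof}
Write $\nu-\nu_0=b\delta+\gamma=\sum_jx_j\alpha_j$, with $\gamma$ in the root lattice of $\g$. On $\Sigma$ we have $2\kappa b\le-|\gamma|^2+C'(1+|\gamma|)$ for some constant $C'$. Each $x_j$ is a positive multiple of $b$ plus a linear function of $\gamma$. Hence, for every $j$ and every $x\in\RR$, only finitely many $\nu\in\Sigma$ have $x_j\ge x$. This gives the first assertion. For the second, apply it with any $j\ne i$.
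\end{proof}

\begin{lem}\label{lem:Vbounded}
If the eigenvalues of $L_0-L_0^\g$ on $V$ are bounded below, then $V$ is a bounded object of $\OO(V)$.
\end{lem}

\begin{proof}
Since each $V_d$ is finite-dimensional, $V$ has an exhaustive increasing filtration by $\gt$-submodules whose quotients are highest weight modules. Their highest weights lie in $k\Lambda_0+P+\ZZ\delta$, which is a finite union of cosets of $\widehat Q$. Now use \eqref{eq:casimir} and Lemma~\ref{lem:finite}.
\end{proof}

\subsection{The integral Weyl group}\label{sec:integral}
Suppose that $\kappa=p/q\in\QQ_{>0}$. All weights in $k\Lambda_0+P+\RR\delta$ have the same set $\Delta_k$ of integral real roots. In the notation \eqref{eq:data}, the simple roots of $\Delta_k$ are $\alpha_1,\dots,\alpha_l$ and
\[
\beta=n\delta-\vartheta,\qquad\text{with}\quad \langle k\Lambda_0+\rho,\beta^\vee\rangle=m
\]
(see \cite{KW89,Ara16}; the set $\Delta_k$ depends only on $q$). The integral Weyl group $W_k$ is the Coxeter group generated by $s_1,\dots,s_l$ and $s_\beta$.

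A weight $\nu\in k\Lambda_0+P+\RR\delta$ is \emph{dominant} if $\nu+\rho$ is nonnegative on the simple coroots of $\Delta_k$, and it is \emph{admissible} if these values are positive. Since $\kappa>0$, every $W_k$-orbit contains a unique dominant weight. The stabilizer of that weight is generated by the simple reflections of $W_k$ that fix it. We use the following case of the Kashiwara--Tanisaki character formula.

\begin{thm}[{\cite[Theorem 1.1]{KT00}}]\label{thm:KT}
Let $\nu$ be dominant, and let $w\in W_k$ be the longest element of its coset modulo the stabilizer of $\nu$. Then
\[
\ch L(w\cdot\nu)=\sum_{y\in W_k,\ y\ge w}(-1)^{\ell(y)-\ell(w)}Q_{w,y}(1)\ch M(y\cdot\nu),
\]
where the $Q_{w,y}$ are the inverse Kazhdan--Lusztig polynomials of $W_k$.
\end{thm}

Of these polynomials we need only two standard facts: $Q_{1,y}=1$ for all $y$, and $Q_{w,y}=1$ when $w\le y$ and $\ell(y)-\ell(w)\le2$.

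The next lemma moves $\beta$ to a simple root of $\gt$ by non-integral reflections.

\begin{lem}\label{lem:path}
There are indices $i_1,\dots,i_b$ and $i$ such that the elements $w_0=1$ and $w_a=s_{i_a}\cdots s_{i_1}$ satisfy $\alpha_{i_a}\notin w_{a-1}\Delta_k$ for $1\le a\le b$, and $w_b\beta=\alpha_i$.
\end{lem}

\begin{proof}
Suppose that $w_a$ has been chosen so that $\beta'=w_a\beta$ is positive and $s_{\beta'}$ permutes the other positive roots of $\Delta'=w_a\Delta_k$. This holds for $a=0$. If $\beta'$ is not a simple root of $\gt$, choose $j$ with $(\beta',\alpha_j)>0$. Then $s_{\beta'}\alpha_j$ is negative, so $\alpha_j\notin\Delta'$. Therefore $s_j$ maps the positive roots of $\Delta'$ onto those of $s_j\Delta'$, and we may take $i_{a+1}=j$. The height of $s_j\beta'$ is less than that of $\beta'$, so the process terminates.
\end{proof}

\section{Twisting functors}\label{sec:twisting}

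In this section we show that localization at a Chevalley generator preserves the class of $V$-modules, and we compute the effect of twisting on numerators. We fix $i\in\{0,\dots,l\}$ and abbreviate $e=e_i$, $f=f_i$ and $\alpha=\alpha_i$.

\subsection{Localization}
The element $f$ acts as a mode $x_{(c)}$, where $x\in\g$ is a root vector and $c\in\{0,-1\}$. For an operator $a$, put $a^{[0]}=a$ and $a^{[j+1]}=[a^{[j]},f]$. For homogeneous $u\in V$, we have
\[
[x_{(c)},u_{(b)}]=\sum_{j\ge0}\binom cj(x_{(j)}u)_{(b+c-j)}.
\]
The operators $x_{(j)}$ with $j\ge0$ preserve the finite-dimensional space $V_{\le\wt u}$, and they all shift $\h$-weights by the same root. Hence there is an integer $J(u)$ such that
\begin{equation}\label{eq:nilpotent}
u_{(b)}^{[j]}=0\qquad\text{for all $j>J(u)$ and all $b\in\ZZ$.}
\end{equation}
In particular, the vectors of $M\in\OO(V)$ that are killed by a power of $f$ form a $V$-submodule, the \emph{$f$-torsion} of $M$. Since $e$ is locally nilpotent on $M$, the $f$-torsion is a sum of finite-dimensional modules over $\sll_2=\langle e,h_i,f\rangle$. It follows that $f$ is injective on $M$ whenever $h_i$ has no integer eigenvalue on $M$.

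\begin{lem}\label{lem:localization}
Let $M\in\OO(V)$, and suppose that $f$ is injective on $M$. Then $M_f=\CC[f^{\pm1}]\otimes_{\CC[f]}M$ is naturally a weak $V$-module containing $M$.
\end{lem}

\begin{proof}
Let $E\subset\operatorname{End}M$ be the algebra generated by all modes. By \eqref{eq:nilpotent}, $\ad f$ is locally nilpotent on $E$, so the powers of $f$ form an Ore set. Thus $E$ acts on $M_f$, by the formula
\begin{equation}\label{eq:ore}
a\,f^Nv=\sum_{j\ge0}\binom Nj f^{N-j}a^{[j]}v\qquad(a\in E,\ v\in M,\ N\in\ZZ).
\end{equation}
Fix homogeneous $u\in V$ and $v\in M$. The operator $u_{(b)}^{[j]}$ raises conformal weights by at most $\wt u-b-1+J(u)$, and the conformal weights of $M$ have real parts bounded below. So $u_{(b)}f^Nv=0$ for all $b$ beyond a bound that does not depend on $N$. This proves truncation.

It also shows that the sums in a given instance of the Borcherds identity, applied to $f^Nv$, may be cut off independently of $N$. That instance therefore reads $Xf^Nv=0$, for one element $X\in E$. By \eqref{eq:ore}, $f^{-N}Xf^Nv$ is a polynomial function of $N$. It vanishes for $N\ge0$ because $M$ is a $V$-module, and hence it vanishes for all $N\in\ZZ$. The vacuum axiom is clear.
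\end{proof}

\subsection{The functors $T_i$}
There is an autoequivalence $M\mapsto M^{\tau_i}$ of the category of weak $V$-modules that keeps the underlying space and twists the action of $\gt$ by an automorphism $\tau_i$ lifting $s_i$. For $i\ne0$, one pulls back along the automorphism $\exp(e)\exp(-f)\exp(e)$ of $V$. The reflection $s_0$ is the product of $s_\theta$ and a translation by $\pm\theta^\vee$. The first factor is lifted in the same way, and the second is realized by spectral flow, that is, by Li's operator $\Delta(\pm\theta^\vee,z)$ \cite{Li97}. This operator produces untwisted modules, because $\theta^\vee_{(0)}$ is semisimple on $V$ with integer eigenvalues.

The automorphism $\tau_i$ interchanges $\CC e$ and $\CC f$. It preserves the subalgebra $\uu^+$ spanned by the positive root spaces other than $\CC e$, as well as the opposite subalgebra $\uu^-$.

\begin{defn}
If $M$ is bounded and $f_i$ is injective on $M$, we set $T_iM=(M_{f_i}/M)^{\tau_i}$.
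\end{defn}

Localization is exact. By the snake lemma, $T_i$ therefore preserves short exact sequences of modules on which $f_i$ is injective.

\begin{prop}\label{prop:twist}
Let $M$ be bounded, and suppose that $f_i$ is injective on $M$.
\begin{enumerate}
\item $T_iM$ is a bounded object of $\OO(V)$, and $c_{T_iM}(\nu)=c_M(s_i\cdot\nu)$.
\item $e_i$ is surjective on $T_iM$.
\item If $M$ is a highest weight $\gt$-module of highest weight $\nu$, and $(\nu+\rho)(h_i)\notin\ZZ_{<0}$, then $T_iM$ is a highest weight module of highest weight $s_i\cdot\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), put
\[
F=(1-e^{-\alpha})\ch M=\sum_\nu c_M(\nu)\,e^\nu\ch U(\uu^-).
\]
The character $\ch U(\uu^-)$ is $s_i$-invariant and has finitely many terms in each coset of $\ZZ\alpha$. By Lemma~\ref{lem:finite}, only finitely many $\nu$ contribute to a given coset, so $F$ also has finitely many terms in each coset. Now $F$ is the character of $M/fM$. Hence every $i$-string of $M$ is a graded free $\CC[f]$-module of finite rank, and $\ch(M_f/M)=F\sum_{N\ge1}e^{N\alpha}$. Applying $s_i$ gives
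\[
\ch T_iM=\frac{e^{-\alpha}s_i(F)}{1-e^{-\alpha}}=\sum_\nu c_M(\nu)\ch M(s_i\cdot\nu).
\]
The dot action preserves $|\nu+\rho|^2$. Lemma~\ref{lem:finite} then shows that $T_iM$ lies in $\OO(V)$ and is bounded.

Part (2) holds because $f$ is surjective on $M_f/M$.

For (3), let $v$ be the highest weight vector. Then $M_f=U(\uu^-)\CC[f^{\pm1}]v$. The vectors $f^Nv$ are killed by $\uu^+$, and
\begin{equation}\label{eq:sl2}
e\,f^Nv=N\bigl((\nu+\rho)(h_i)-N\bigr)f^{N-1}v\qquad(N\in\ZZ).
\end{equation}
By hypothesis, the coefficient in \eqref{eq:sl2} is nonzero for every $N<0$. So the class of $f^{-1}v$ generates $M_f/M$. This class is killed by $f$ and by $\uu^+$. After twisting, it is a highest weight vector of weight $s_i(\nu+\alpha)=s_i\cdot\nu$.
\end{proof}

\subsection{Transport to a simple root}\label{sec:transport}
Let $\kappa\in\QQ_{>0}$. Fix $i_1,\dots,i_b$ and $i$ as in Lemma~\ref{lem:path}, and put $w=w_b$, so that $w^{-1}s_iw=s_\beta$. Let $\mathcal B$ be the category of bounded modules with weights in $k\Lambda_0+P+\RR\delta$. Let $\mathcal B'$ be the category of bounded modules with weights in $w(k\Lambda_0)+P+\RR\delta$.

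Each reflection $s_{i_a}$ is applied to a module on which $h_{i_a}$ has no integer eigenvalue, and hence on which $f_{i_a}$ is injective. The same is true when the path is traversed backwards. We obtain exact functors
\[
T=T_{i_b}\cdots T_{i_1}\colon\mathcal B\to\mathcal B',\qquad T'=T_{i_1}\cdots T_{i_b}\colon\mathcal B'\to\mathcal B.
\]
By Proposition~\ref{prop:twist}, they take highest weight modules to highest weight modules, and
\begin{equation}\label{eq:transport}
c_{TM}(\nu)=c_M(w^{-1}\cdot\nu),\qquad c_{T'M}(\nu)=c_M(w\cdot\nu).
\end{equation}
In particular, $\ch T'TM=\ch M$, and neither functor sends a nonzero module to zero.

\section{Semisimplicity forces admissibility}\label{sec:main}

Here we prove Theorem~\ref{thm:general}. We first show that semisimplicity imposes a symmetry on certain numerators, and then that this symmetry is impossible for an ordinary module.

\subsection{Two statements about numerators}

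\begin{prop}\label{prop:invariant}
Suppose that $\kappa>0$ and that $\OO(V)$ is semisimple. Let $M$ be a bounded module on which $h_i$ has integer eigenvalues and $f_i$ is injective. Then $c_M$ is invariant under $s_i$.
\end{prop}

\begin{proof}
The $f_i$-torsion of $T_iM$ is a direct summand, so $e_i$ is surjective on it by Proposition~\ref{prop:twist}(2). It is also a sum of finite-dimensional $\sll_2$-modules, and so it is zero. Thus $T_i^2M$ is defined, and the same argument applies to it. We conclude that $e_i$ is surjective and $f_i$ is injective on both $T_iM$ and $T_i^2M$.

Let $S$ be an $i$-string of one of these two modules. Expand its character over $\sll_2$ in characters of Verma modules, and let $b_j$ be the coefficient of the Verma module of highest weight $j-1$. For $j>0$, let $B\subset S$ be the generalized eigenspace of the Casimir element of $\sll_2$ that corresponds to the highest weights $\pm j-1$. Its weight spaces satisfy
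\[
\dim B_{j-1}=b_j,\qquad \dim B_{-j-1}=b_j+b_{-j}.
\]
In the sequence
\[
B_{j-1}\xrightarrow{\ f_i^j\ }B_{-j-1}\xrightarrow{\ e_i^j\ }B_{j-1},
\]
the first map is injective and the second is surjective. Their composite is zero, because $B_{j-1}$ consists of highest weight vectors. Hence $b_j+b_{-j}\ge2b_j$, that is, $b_{-j}\ge b_j$.

Since $h_i$ has integer eigenvalues, each of the relevant cosets of $\ZZ\alpha_i$ is stable under $s_i$. By the character formula in the proof of Proposition~\ref{prop:twist}, applying $T_i$ interchanges $b_j$ and $b_{-j}$ in each coset. The inequality holds for both $T_iM$ and $T_i^2M$, so it is an equality. Therefore $\ch T_iM=\ch T_i^2M=\ch M$, which is the assertion.
\end{proof}

\begin{lem}\label{lem:multiplicity}
Let $\kappa\in\QQ_{>0}$. Put $s=s_\beta$ and $t=s_j$, where $1\le j\le l$ and $(\alpha_j,\vartheta)\ne0$. Let $\nu$ be a dominant weight whose stabilizer is contained in $\{1,s\}$, and let $I_\nu$ be the set of weights $y\cdot\nu$ with $y\le sts$. Then every $M\in\mathcal B$ satisfies
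\[
[M:L(sts\cdot\nu)]=\sum_{\eta\in I_\nu}c_M(\eta).
\]
\end{lem}

\begin{proof}
Both sides are additive in $\ch M$, so it suffices to check the formula for the character of a simple $\gt$-module. By Theorem~\ref{thm:KT}, both sides vanish unless this module is $L(x\cdot\nu)$ for some $x\in W_k$. We take $x$ to be longest in its coset.

The reflections $s$ and $t$ do not commute, so the elements $y\le sts$ are $1,s,t,st,ts,sts$. This set is stable under right multiplication by $s$. Hence $y\cdot\nu\in I_\nu$ if and only if $y\le sts$. All the polynomials $Q_{x,y}$ with $x\le y\le sts$ are equal to $1$. By Theorem~\ref{thm:KT}, the right-hand side is therefore
\[
\sum_{x\le y\le sts}(-1)^{\ell(y)-\ell(x)}.
\]
This is $1$ for $x=sts$, and it is $0$ otherwise.
\end{proof}

\begin{prop}\label{prop:sign}
Let $\kappa\in\QQ_{>0}$ and $M\in\mathcal B$. If $c_M$ is anti-invariant under $W$ and invariant under $s_\beta$, then $M=0$.
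\end{prop}

\begin{proof}
Suppose that $M\ne0$. The support of $c_M$ is stable under $W_k$, so it contains a dominant weight $\nu$. By anti-invariance, none of $s_1,\dots,s_l$ fixes $\nu$, and Lemma~\ref{lem:multiplicity} applies. As $\nu$ is the largest weight in its orbit, the number $c=c_M(\nu)$ equals $[M:L(\nu)]$, and so $c>0$.

If $s\cdot\nu\ne\nu$, then the values of $c_M$ at $y\cdot\nu$, for $y=1,s,t,st,ts,sts$, are $c,c,-c,-c,-c,-c$. If $s\cdot\nu=\nu$, then $I_\nu=\{\nu,\,t\cdot\nu,\,st\cdot\nu\}$, and the values are $c,-c,-c$. Thus $[M:L(sts\cdot\nu)]$ is either $-2c$ or $-c$, which is absurd.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:general}
Let $V$ be a VOA of CFT type, and let $\g\subset V_1$ be a simple Lie subalgebra of level $k$, with $k+h^\vee\in\QQ_{>0}$. Suppose that the eigenvalues of $L_0-L_0^\g$ on $V$ are bounded below. If $\OO(V)$ is semisimple, then every composition factor of $V$ over $\gt$ has admissible highest weight. In particular, $k$ is admissible.
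\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec:transport}. By Lemma~\ref{lem:Vbounded}, we have $V\in\mathcal B$. By semisimplicity, $TV=M^-\oplus M^+$, where $M^-$ is the $f_i$-torsion and $f_i$ is injective on $M^+$. The module $M^-$ is integrable over $\langle e_i,h_i,f_i\rangle$, so its numerator is anti-invariant under $s_i$. The numerator of $M^+$ is invariant under $s_i$, by Proposition~\ref{prop:invariant}.

Put $N^\pm=T'M^\pm$. By \eqref{eq:transport}, we have $\ch V=\ch N^-+\ch N^+$, and
\[
c_{N^\pm}(s_\beta\cdot\nu)=\pm c_{N^\pm}(\nu).
\]
The first identity shows that $N^\pm$ has finite-dimensional $L_0$-eigenspaces. Hence $N^\pm$ is integrable over $\g$, and its numerator is anti-invariant under $W$. Proposition~\ref{prop:sign} now gives $N^+=0$.

It follows that $c_V$ is anti-invariant under all of $W_k$. It is therefore supported on the orbits of admissible weights, and Theorem~\ref{thm:KT} with $w=1$ gives
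\[
\ch V=\sum_{\nu\text{ admissible}}c_V(\nu)\sum_{y\in W_k}(-1)^{\ell(y)}\ch M(y\cdot\nu)=\sum_{\nu\text{ admissible}}c_V(\nu)\ch L(\nu).
\]
This proves the first assertion. The second follows because the vacuum is a highest weight vector of weight $k\Lambda_0$.
\end{proof}

For conformal embeddings, the remaining levels are covered by a standard observation.

\begin{lem}\label{lem:generic}
Suppose that $\kappa\notin\QQ_{\ge0}$ and that the conformal vector of $V$ is the Sugawara vector of $\g$. Then $V=L_k(\g)$, and this is the universal affine VOA $V^k(\g)$.
\end{lem}

\begin{proof}
Consider a composition factor of $V$ over $\gt$, with highest $\g$-weight $\mu$ and lowest conformal weight $d$. Then $2\kappa d=(\mu,\mu+2\bar\rho)\in\QQ_{\ge0}$, which forces $d=0$. Since $V_0=\CC\mathbf 1$, the $\gt$-module $V$ is simple. The same argument applies to $V^k(\g)$.
\end{proof}

\begin{cor}\label{cor:conformal}
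Suppose that the conformal vector of $V$ is the Sugawara vector of $\g$. If $\OO(V)$ is semisimple, then $k$ is admissible.
\end{cor}

\begin{proof}
If $\kappa\in\QQ_{>0}$, apply Theorem~\ref{thm:general}. Otherwise, by Lemma~\ref{lem:generic}, the Verma module $M(k\Lambda_0)$ belongs to $\OO(V)$. It is indecomposable and not simple.
\end{proof}

\section{Simple affine vertex operator algebras}\label{sec:affine}

In this section $V=L_k(\g)$, so that $V$-submodules and $\gt$-submodules are the same. We construct a reducible highest weight module at each non-admissible level.

\subsection{Modules linked to the vacuum}

\begin{thm}\label{thm:explicit}
Suppose that $k+h^\vee\in\QQ_{>0}$ and $m\le0$. Then $L_k(\g)$ has a highest weight module $H$, generated by a vector $v$ of $\g$-weight $m\vartheta$ and conformal weight $mn$, with the following property.
\begin{enumerate}
\item If $m<0$, then $H$ contains $L_k(\g)$ as a proper submodule.
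\item If $m=0$, then $f_jv$ is a nonzero singular vector for every simple root $\alpha_j$ of $\g$ with $(\alpha_j,\vartheta)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\lambda=k\Lambda_0$. The highest weight in the statement is $s_\beta\cdot\lambda=\lambda-m\beta$.

In the notation of Section~\ref{sec:transport}, $M=TV$ is a highest weight module of highest weight $\mu=w\cdot\lambda$. The module $T'M$ has the character of $V$, so $T'M\cong V$. Since $T'$ is exact and kills no nonzero module, $M$ is simple. Let $u$ be its highest weight vector. We have $(\mu+\rho)(h_i)=m\le0$, so $u$ is not $f_i$-torsion. By simplicity, $f_i$ is injective on $M$.

Suppose that $m<0$. By \eqref{eq:sl2}, the vector $f_i^mu\in M_{f_i}$ is singular, of weight $s_i\cdot\mu$. By Lemma~\ref{lem:localization}, it generates a highest weight $V$-module $H'$, and $H'$ contains $M$ properly. Then $H=T'H'$ is a highest weight module of highest weight $w^{-1}s_iw\cdot\lambda=s_\beta\cdot\lambda$. It contains $T'M\cong V$ properly, which proves (1).

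Suppose that $m=0$, and put $H=T'T_iM$. By Proposition~\ref{prop:twist}, this is a highest weight module of highest weight $\lambda$, and $c_H(\nu)=c_V(s\cdot\nu)$, where $s=s_\beta$. Let $t=s_j$. Lemma~\ref{lem:multiplicity} gives
\[
c_V(\lambda)+c_V(t\cdot\lambda)+c_V(st\cdot\lambda)=[V:L(st\cdot\lambda)]=0.
\]
The first two terms cancel, by anti-invariance under $W$. Hence $c_H(t\cdot\lambda)=c_V(st\cdot\lambda)=0$. Since $t\cdot\lambda=\lambda-\alpha_j$, the multiplicity of this weight in $H$ is $c_H(\lambda)+c_H(t\cdot\lambda)=1$. So $f_jv\ne0$, and this vector is singular because $\lambda(h_j)=0$.
\end{proof}

\subsection{The characterization of admissible levels}

\begin{thm}\label{thm:affine}
For $k\neq-h^\vee$, the following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The level $k$ is admissible.
\item Every $L_k(\g)$-module in category $\OO$ is completely reducible.
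\item Every highest weight $L_k(\g)$-module is simple.
\end{enumerate}
\end{thm}

\begin{proof}
That (a) implies (b) is part of the Main Theorem of \cite{Ara16}. Highest weight modules are indecomposable, so (b) implies (c). Suppose that $k$ is not admissible. If $\kappa\in\QQ_{>0}$, then $m\le0$, and (c) fails by Theorem~\ref{thm:explicit}. Otherwise, $M(k\Lambda_0)$ is an $L_k(\g)$-module by Lemma~\ref{lem:generic}, and (c) fails again.
\end{proof}

\section{Consequences}\label{sec:consequences}

Here we prove the two corollaries described in the introduction.

\subsection{Currents in rational VOAs}

\begin{cor}\label{cor:rational}
Let $V$ be a rational VOA of CFT type, and let $\g\subset V_1$ be a simple Lie subalgebra of real level $k>-h^\vee$. Suppose that the eigenvalues of $L_0-L_0^\g$ on $V$ are bounded below. Then either $k\in\NN$, or $\g\cong\mathfrak{sp}_{2l}$ for some $l\ge1$ and $k\in-\frac12+\NN$.
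\end{cor}

\begin{proof}
Every object of $\OO(V)$ admits an $\NN$-grading. Since $V$ is rational, such a module is a direct sum of simple ordinary modules \cite[Theorem 8.1]{DLM98}. Thus $\OO(V)$ is semisimple, and the $\h$-weights of its objects lie in $P$.

Suppose that $k\notin\ZZ$. Then $h_0$ has no integer eigenvalue on $V$. By Lemma~\ref{lem:Vbounded} and Proposition~\ref{prop:twist}, $T_0V$ is a nonzero object of $\OO(V)$, and its $\h$-weights lie in $k\theta+P$. Hence $k\theta\in P$. The highest root is primitive in $P$ unless $\g\cong\mathfrak{sp}_{2l}$, where it is twice a fundamental weight. So $\g\cong\mathfrak{sp}_{2l}$ and $k\in\frac12+\ZZ$.

In either case $k$ is rational, so it is admissible by Theorem~\ref{thm:general}. The admissible integer levels are the nonnegative ones. The admissible levels of $\mathfrak{sp}_{2l}$ in $\frac12+\ZZ$ are those that are at least $-\frac12$.
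\end{proof}

\subsection{Strong identity elements}
Let $\Ac_d$ be the $d$-th mode transition algebra of $V$, defined in \cite{DGK1}. A strong identity in $\Ac_d$ is represented by a finite sum $\sum_ax_ay_a$, where $x_a$ and $y_a$ are elements of the enveloping algebra of $V$ of degrees $d$ and $-d$. It acts as the identity on the degree $d$ component of every module induced from Zhu's algebra, and hence of every $\NN$-graded module generated in degree $0$. As observed in \cite[\S2]{DGK2}, a degree $d$ vector of a submodule is then generated by the degree $0$ component of that submodule. Consequently, if a highest weight $L_k(\g)$-module has a nonzero singular vector in degree $d>0$, then $\Ac_d$ has no strong identity.

\begin{cor}\label{cor:strong}
For $V=L_k(\g)$, the algebra $\Ac_d$ has no strong identity in each of the following cases:
\begin{enumerate}
\item $k+h^\vee\notin\QQ_{\ge0}$ and $d=1$;
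\item $k+h^\vee\in\QQ_{>0}$, $m<0$ and $d=-mn$;
\item $k+h^\vee\in\QQ_{>0}$, $m=0$, $q>1$, $(q,r)=1$ and $d=(\alpha_j,\theta)$, where $\alpha_j$ is a simple root of $\g$ that is not orthogonal to $\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), every Verma module of level $k$ is a $V$-module, by Lemma~\ref{lem:generic}. If its highest weight vanishes on $h_0$, then $f_0v$ is a singular vector of degree $1$.

In case (2), the vacuum vector of $L_k(\g)\subset H$ in Theorem~\ref{thm:explicit} is a singular vector of degree $-mn$.

In case (3) we have $k\notin\ZZ$, so $T_0$ may be applied to the module $H$ of Theorem~\ref{thm:explicit} and to its submodule generated by $f_jv$. The result is an inclusion of highest weight modules. Their highest weights differ by $s_0\alpha_j=\alpha_j+(\alpha_j,\theta)\alpha_0$, so the larger module has a singular vector of degree $(\alpha_j,\theta)$.
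\end{proof}

\section{Examples}\label{sec:examples}

Here we make Theorem~\ref{thm:explicit} explicit at negative integer levels.

\subsection{Negative integer levels}
Let $k$ be an integer with $-h^\vee<k<0$. Then $\beta=\alpha_0$ and $m=k+1$, so no transport is needed.

For $k\le-2$, the module $H$ is generated by the vector $e_\theta(-1)^{k+1}\mathbf 1$ in the localization of $L_k(\g)$ at $e_\theta(-1)$. In particular, the simple $\g$-module of highest weight $(k+1)\theta$ is a module over Zhu's algebra of $L_k(\g)$, of conformal weight $k+1$.

For $k=-1$, we have $H=T_0L_{-1}(\g)$. The simple $\g$-module of highest weight $-\alpha_j$ is then a module over Zhu's algebra, of conformal weight $0$, for every node $j$ adjacent to the affine node.

\subsection{The Deligne series}
Let $\g$ be of type $D_4$, $E_6$, $E_7$ or $E_8$, and let $k=-h^\vee/6-1$. By \cite{AMo18}, Zhu's algebra of $L_k(\g)$ is $\CC\times U(\g)/\mathcal J_0$, where $\mathcal J_0$ is the Joseph ideal. This ideal is maximal, so Zhu's algebra is a product of two simple rings. Here $m=-h^\vee/6$, and $L_k(\g)$ embeds in a highest weight module of conformal weight $-1$, $-2$, $-3$ or $-5$, respectively. Accordingly, there is no strong identity in $\Ac_1$, $\Ac_2$, $\Ac_3$ or $\Ac_5$.

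McRae proved that a simple, self-contragredient, $C_2$-cofinite VOA of CFT type is rational if its Zhu algebra is semisimple \cite{McR}. These examples show that for a quasi-lisse VOA, the category $\OO$ can fail to be semisimple even when Zhu's algebra is a finite product of simple rings.

\end{document}
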